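# Exact bounds on the atmospheric neutrino flux from muon data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the atmospheric neutrino fluxes of pion origin exactly through the unpolarized $\mu^\pm$ fluxes in the atmosphere, for arbitrary primary spectrum and hadronic interactions. For energy-weighted rates above a threshold, we prove that the kernel of this relation is nonnegative in two settings. The first is each of the four neutrino species in the ultrarelativistic one-dimensional cascade, with muon energy loss and polarization. The second is the total production of a polarization-independent combination of two species in three dimensions, with exact kinematics. In both, a muon flux known to relative accuracy $\varepsilon$ at all depths fixes the neutrino rate to accuracy $\varepsilon$, and this constant is optimal. All remaining hadronic dependence lies in one factor made of two kaon fractions.

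## 1 Introduction

This work determines how much the atmospheric neutrino (AN) flux can change while the muon flux stays within given limits. Fiorentini et al. (2001a,b) found that their one-dimensional (1D) calculation reproduces the CAPRICE 94 muon data (Boezio et al., 2000). They argued that, within their model, a larger AN flux would be hard to reconcile with these and other data. Later muon calibrations quantify the connection for chosen families of hadronic models (Sanuki et al., 2007; Honda et al., 2019; Yañez and Fedynitch, 2023; Cheng et al., 2026). Here the distribution of decaying pions is left arbitrary, and we obtain three results.

1. In three dimensions (3D), the unpolarized muon fluxes of pion origin determine all four AN fluxes of pion origin, at every point and in every direction (Eq. (10)).
2. One combination of $\nu_\mu$ and $\bar\nu_e$ is independent of muon polarization. Its total production rate in 3D is an integral of the muon flux with a nonnegative kernel (Eq. (13)).
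3. In the ultrarelativistic 1D cascade, the kernel is nonnegative for each species and each direction (Eqs. (16) and (19)).

The last two results give the error bound (25).

The idea of inferring neutrinos from muons goes back to Markov and Zheleznykh (1961) and Zatsepin and Kuzmin (1962). Perkins (1994) applied it to muon data at altitude. Recovery of the pion energy spectrum from that of muons was treated by Ascoli (1950). Its 3D analogue is the inversion of spherical means of fixed radius, studied by John (1955) and, in hyperbolic space, by Lim (2012). We use the telescoping idea behind such inversions and the standard adjoint method of transport theory. To our knowledge, the three results above are new.

The atmosphere, the geomagnetic field and the muon interactions are taken as known. Muon trajectories are assumed independent of spin. We neglect radiative corrections to decays, the electron mass, muon albedo from the ground, and decays in flight below the ground. Sections 2–4 deal with pions, and kaons are restored in Sect. 5. We set $c=1$.

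## 2 Two-body decay of pions

Let $m$ be the muon mass, and put
$$r=m^2/m_\pi^2=e^{-2\eta}=0.5731,\qquad p_*=m\sinh\eta .$$
In the pion frame, the muon has rapidity $\eta$ and the neutrino has energy $p_*$.

Let $f(x,v)\ge0$ be the rate of decays of pions of one charge, at position $x$ and four-velocity $v$, per $d^3x\,d^3v/v^0$. We assume only that $f$ is continuous and carries finite energy, locally and in total. It contains all the information on primaries, geomagnetic cutoffs and hadronic interactions.

Let $M_t$ denote the average over four-velocities at relative rapidity $t$ from a given one. This operator is symmetric, and the muon source is $Q=M_\eta f$.

A neutrino observable $R[w]$ is the sum, per unit time, of a weight $w(x,k)$ over neutrinos born at $x$ with momentum $k$. The weight may include the geometry, cross section and acceptance of a detector. We take $w$ smooth, of at most linear growth in $E_\nu$ together with its derivatives in $x$, angles and $\ln E_\nu$, and zero below some energy $E_0\ge m$. Sharp thresholds follow by taking limits.

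We call $w(E_\nu)$ a *threshold weight* if $w/E_\nu$ is nonnegative and nondecreasing. The basic example is $E_\nu\theta(E_\nu-E_0)$. It gives the energy carried above $E_0$, or the event rate for a cross section proportional to energy. Every threshold weight is a positive superposition of such examples.

Consider first the neutrinos emitted directly by pions. Let $A_\sigma w(u)$ be the mean of $w$ over massless particles emitted isotropically with energy $\sigma$ in the frame $u$. Let a muon from a pion with four-velocity $v$ emit such a particle. In the pion frame the result is isotropic, with a flat spectrum between $\sigma e^{-\eta}$ and $\sigma e^{\eta}$.

Define $\tilde w=\partial(E_\nu w)/\partial E_\nu$ at fixed direction. Rescaling of $k$ commutes with boosts, so $A_\sigma\tilde w=\partial_\sigma(\sigma A_\sigma w)$. Therefore
$$M_\eta A_\sigma\tilde w=\frac{\big[\sigma' A_{\sigma'}w\big]_{\sigma'=\sigma e^{-\eta}}^{\sigma'=\sigma e^{\eta}}}{2\sigma\sinh\eta}.\tag{1}$$
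Now set
$$g=(1-r)\sum_{n\ge0}r^nA_{\sigma_n}\tilde w,\qquad \sigma_n=\tfrac12m(1-r)r^n .\tag{2}$$
Because of the threshold, the sum is finite for each four-velocity. Since $\sigma_ne^{\eta}=p_*r^n$ and $\sigma_ne^{-\eta}=p_*r^{n+1}$, Eq. (1) gives
$$M_\eta g=\sum_{n\ge0}\left(r^nA_{p_*r^n}w-r^{n+1}A_{p_*r^{n+1}}w\right)=A_{p_*}w .$$
The pion distribution can thus be eliminated:
$$R^{\rm dir}[w]=\int f\,A_{p_*}w=\int f\,M_\eta g=\int Q\,g .\tag{3}$$

If $w$ depends only on energy, then for a muon of laboratory rapidity $Y$ we have $A_\sigma\tilde w=[E_\nu w]_{\sigma e^{-Y}}^{\sigma e^{Y}}/(2\sigma\sinh Y)$. For $\sigma=\sigma_n$ the lower limit is below threshold, so
$$g=(1-r)\sum_{n\ge0}r^n\,\frac{w(\sigma_ne^Y)}{1-e^{-2Y}} .\tag{4}$$
Equivalently, the angle-integrated production spectra obey
$$q_\nu(E_\nu)=\sum_{n\ge0}q_\mu\!\left(\frac{E_\nu}{(1-r)r^n}+\frac{m^2(1-r)r^n}{4E_\nu}\right).\tag{5}$$

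The unpolarized source $Q$ also fixes the muon polarization. Let $\mathbf s$ be the polarization vector for $\mu^-$, and its negative for $\mu^+$. At birth, in the muon frame, $\mathbf s$ is the unit vector opposite to the pion velocity. Fix $x$ and a muon four-velocity $u$, and put
$$\chi(t)=\sinh t\,M_tQ(u),\qquad \Psi(t)=\int_t^\infty\sinh t'\,M_{t'}f(u)\,dt' .$$
In the frame $u$, a pion of rapidity $t'$ gives muons with $\cosh t$ uniform between $\cosh(t'-\eta)$ and $\cosh(t'+\eta)$. Hence $2\sinh\eta\,\chi(t)=\Psi(|t-\eta|)-\Psi(t+\eta)$. As $\Psi(\infty)=0$, we obtain
$$\Psi(t)=2\sinh\eta\sum_{n\ge0}\chi\big(t+(2n+1)\eta\big),\qquad t\ge0 .\tag{6}$$

Integration by parts shows that the integral of $f$ over the rapidity ball of radius $\eta$ about $u$ is $4\pi\int_0^\eta\cosh t\,[\Psi(t)-\Psi(\eta)]\,dt$. Its gradient with respect to $u$ is the surface integral of $f\mathbf n$, where $\mathbf n=-\mathbf s$ is the direction from $u$. The surface has area $4\pi\sinh^2\eta$. The source weighted with $\mathbf s$ is therefore
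$$\mathbf S=-\frac1{\sinh^2\eta}\,\nabla_u\int_0^\eta\cosh t\,[\Psi(t)-\Psi(\eta)]\,dt .\tag{7}$$
By Eq. (6), this involves only $Q$.

## 3 Muon propagation and decay

Let $\phi(x,E,\Omega)$ be the spin-summed flux of muons of one charge, with momentum $p$ and lifetime $\tau$. For a function $h(x,u)$, let $\mathcal Lh$ be its mean rate of change per unit proper time along the path of a surviving muon. The operator $\mathcal L$ includes free motion, magnetic bending, scattering, and continuous or stochastic energy loss.

The sum over all muons of the proper-time integral of $h$ is
$$\langle h,\phi\rangle=\int d^3x\,dE\,d\Omega\;\frac mp\,h\,\phi .$$
The value of $h$ at birth equals its value at decay or exit, minus the change accumulated on the way. Summing over muons gives, for smooth $h$ vanishing for slow muons,
$$\int Q\,h=\langle h/\tau-\mathcal Lh,\phi\rangle+\oint h\,\phi .\tag{8}$$
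The last term is the outgoing current of $h$ through the boundary of the atmosphere. Since $h$ is arbitrary, $\phi$ determines $Q$.

In the muon frame, the decay neutrinos have the standard distribution
$$\frac{dN_\alpha}{d\xi\,d\Omega}=\frac{G_\alpha(\xi)+H_\alpha(\xi)\,\mathbf s\cdot\mathbf n}{4\pi},\tag{9}$$
$$G_\mu=2\xi^2(3-2\xi),\qquad H_\mu=2\xi^2(1-2\xi),\qquad G_e=H_e=12\xi^2(1-\xi).$$
Here $\xi m/2$ is the neutrino energy, $0\le\xi\le1$, and $\mathbf n$ is its direction (Barr et al., 1988; Lipari, 1993).

Spin evolution is linear in the density matrix. The expected contribution of a muon born with $(x,u,\mathbf s)$ thus has the form $W_0+\mathbf s\cdot\mathbf W_1$, where $W_0$ and $\mathbf W_1$ involve no hadronic input. For any neutrino species,
$$R[w]=\sum_{\mu^\pm}\int\big[(g+W_0)\,Q+\mathbf W_1\cdot\mathbf S\big],\tag{10}$$
with each term kept only for the charge that yields that species. By Eqs. (6)–(8), the right side depends only on $\phi_{\mu^+}$ and $\phi_{\mu^-}$. This proves the first result.

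An error bound requires control of the signs in this relation. In 3D we obtain it by cancelling the spin term. Define
$$C[w]=R_{\nu_\mu}[w]+R_{\bar\nu_e}[\hat w],\qquad \hat w=\frac16\left(2w+E_\nu\frac{\partial w}{\partial E_\nu}\right).\tag{11}$$
At fixed $u$ and $\mathbf n$, the momentum $k$ is proportional to $\xi$. Consequently
$$H_\mu w+H_e\hat w=\frac{\partial}{\partial\xi}\left[2\xi^3(1-\xi)\,w\right],\tag{12}$$
and the integral of this over $0\le\xi\le1$ vanishes. Thus $C$ does not depend on the polarization, whatever precession or depolarization takes place. Equations (3) and (8) give
$$C[w]=\langle g/\tau-\mathcal Lg,\phi_{\mu^+}\rangle+\oint g\,\phi_{\mu^+}+\frac1\tau\langle W,\phi_{\mu^-}\rangle,\tag{13}$$
$$W=\int_0^1d\xi\,\big[G_\mu A_{\xi m/2}w+G_eA_{\xi m/2}\hat w\big].$$
The charge-conjugate combination obeys the same formula.

Now let $w$ be a threshold weight, so that $C$ counts neutrinos produced everywhere and in all directions. Then $\hat w\ge0$ and $W\ge0$. The $n$th term of Eq. (4) is a positive multiple of
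$$\frac{w(E_\nu)}{E_\nu}\cdot\frac{E_\nu^3}{E_\nu^2-\sigma_n^2},\qquad E_\nu=\sigma_ne^Y .$$
The second factor increases for $E_\nu>\sqrt3\,\sigma_n$, and $\sqrt3\,\sigma_n<m\le E_0$. So $g$ is a nonnegative, nondecreasing function of the muon energy alone.

A muon never gains energy, and therefore $\mathcal Lg\le0$. Every kernel in Eq. (13) is then nonnegative. This proves the second result, for any density profile and any static magnetic field.

## 4 Muon polarization in the one-dimensional cascade

To bound the four species separately, we must keep the spin term. We use the usual ultrarelativistic 1D description (Lipari, 1993): secondaries are collinear, decay spectra scale with energy, energy loss is continuous, and helicity is conserved.

Let $l$ run from $0$ at the top of the atmosphere to $L$ at the ground. A muon decays at the rate $\lambda/E$ per unit length, where $\lambda=m/\tau$, and loses energy at the rate $\rho(l)b(E)$. We assume that $\rho$ is continuous and nondecreasing, that $b$ is smooth, and that
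$$\frac34\le\frac{b(E)}{b(E')}\le\frac E{E'}\qquad\text{for }E\ge E'\ge E_0 .\tag{14}$$
For $E_0\ge0.2$ GeV, this holds for ionization in air plus a radiative loss proportional to $E$. In that range $b$ falls from about 2.1 to 1.8 MeV cm$^2$/g and then grows more slowly than $E$ (Groom et al., 2001).

Equation (8) becomes
$$\iint Qh\,dE\,dl=\iint\phi\,\mathcal Dh\,dE\,dl+\int(\phi h)_{l=L}\,dE,\qquad \mathcal D=-\partial_l+\frac\lambda E+\rho b\,\partial_E .\tag{15}$$
It suffices to treat $w=E_\nu\theta(E_\nu-E_0)$. The scaling limit of Eq. (4) is
$$g(E)=(1-r)\sum_{n\ge0} r^nw\big((1-r)r^nE\big),$$
which is nondecreasing. The direct contribution
$$R^{\rm dir}=\iint\phi\left(\frac{\lambda g}{E}+\rho b\,g'\right)dE\,dl+\int g\,\phi(E,L)\,dE\tag{16}$$
thus has a nonnegative kernel.

For muon decay, label by $\uparrow$ and $\downarrow$ the states with $\mathbf s$ along and against the momentum. Boosting Eq. (9) gives the distributions $F^{\uparrow,\downarrow}(t)$ of $t=E_\nu/E$. A muon contributes $\lambda J^{\uparrow,\downarrow}$ per unit length, where
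$$J^{\uparrow,\downarrow}(y)=\int_y^1tF^{\uparrow,\downarrow}(t)\,dt,\qquad y=E_0/E,$$
and $J^{\uparrow,\downarrow}=0$ for $y\ge1$. Table 1 lists these functions. The difference $\Delta$ increases on $[0,y_*]$ and decreases on $[y_*,1]$, as the sign of $F^\uparrow-F^\downarrow$ shows.

**Table 1.** Muon decay functions.

| | electron flavor | muon flavor |
|---|---|---|
| $F^\uparrow$ | $12t(1-t)^2$ | $2(1-t)^2(1+2t)$ |
| $F^\downarrow$ | $4(1-t)^3$ | $\frac43(1-t^3)$ |
| $J^\uparrow$ | $\frac25(1-y)^3(1+3y+6y^2)$ | $\frac1{10}(1-y)^3(3+9y+8y^2)$ |
| $J^\downarrow-J^\uparrow$ | $-\Delta$ | $+\Delta$ |
| $\Delta$ | $\frac15(1-y)^3(1+3y+16y^2)$ | $\frac1{30}(1-y)^2(3+6y+19y^2+32y^3)$ |
| $y_*$ | $1/4$ | $(1+\sqrt{33})/16\approx0.4215$ |
| $\Delta(0),\ \Delta(y_*)$ | $0.2,\ 0.2320$ | $0.1,\ 0.1261$ |

**Elimination of the helicity.** A pion of energy $E_\pi$ gives muons distributed uniformly on $[rE_\pi,E_\pi]$. The probability of the state $\downarrow$ is $r(E_\pi/E-1)/(1-r)$ (Lipari, 1993). For $V$ vanishing at low energy, define
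$$TV(E)=\sum_{n\ge0}\frac{r^{n+1}}{1-r}\int_{r^{n+1}}^{r^n}V(zE)\frac{dz}z-\sum_{n\ge1}r^nV(r^nE).\tag{17}$$
Then
$$\int_{rE_\pi}^{E_\pi}TV\,dE=\frac r{1-r}\int_{rE_\pi}^{E_\pi}\left(\frac{E_\pi}E-1\right)V\,dE .$$
Indeed, both sides vanish for small $E_\pi$, and both have the derivative
$$\frac r{1-r}\int_r^1V(zE_\pi)\frac{dz}z-rV(rE_\pi).$$
Hence $\int Q^\downarrow V\,dE=\int Q\,TV\,dE$ for every pion spectrum.

For a function $d(E)$ vanishing below $E_0$, put
$$V_d(E,l)=\lambda\int_0^{L-l}P(l')\,d\big(E(l')\big)\,dl' .\tag{18}$$
Here $E(l')$ and $P(l')$ are the energy and survival probability after a path $l'$, for a muon starting at $(E,l)$. This function satisfies $\mathcal DV_d=\lambda d$ and vanishes at $l=L$. Applying Eq. (15) twice gives
$$\iint\lambda d\,\phi^\downarrow=\iint Q^\downarrow V_d=\iint Q\,TV_d=\iint\phi\,\mathcal DTV_d .$$
The muon-decay contribution is therefore
$$R^{\rm dec}=\lambda\iint K\phi\,dE\,dl,\qquad K=J^\uparrow\mp\lambda^{-1}\mathcal DTV_\Delta ,\tag{19}$$
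with the upper sign for the electron flavor. It remains to prove that $K\ge0$.

**Estimate of the spin term.** Suppose that $d$ is nonnegative and nondecreasing in $E$. Raising the initial energy raises both $E(l')$ and $P(l')$. Moving the starting point downward lowers both, because $\rho$ is nondecreasing, and also shortens the path. So the three terms on the left of
$$-\partial_lV_d+\frac\lambda EV_d+\rho b\,\partial_EV_d=\lambda d\tag{20}$$
are separately nonnegative.

For $0<z\le1$, applying $\mathcal D$ to $V_d(zE,l)$ yields the same three terms, evaluated at $zE$ and multiplied by $1$, $z$ and $zb(E)/b(zE)$, respectively. If $zE<E_0$, all three terms vanish. Otherwise, Eq. (14) places each factor between $3z/4$ and $1$. Thus
$$\tfrac34z\,d(zE)\le\lambda^{-1}\mathcal D\big[V_d(zE,l)\big]\le d(zE).\tag{21}$$

Insert this into Eq. (17), and use $d(r^{n+1}E)\le d(zE)\le d(r^nE)$ in the $n$th integral. The result is
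$$-\sum_{n\ge1}\beta_nd(r^nE)\le\lambda^{-1}\mathcal DTV_d\le\sum_{n\ge0}\alpha_nd(r^nE),\tag{22}$$
where $\alpha_0=r\ln(1/r)/(1-r)$ and, for $n\ge1$,
$$\alpha_n=\alpha_0r^n-\tfrac34r^{2n},\qquad \beta_n=r^n-\tfrac34r^{2n-1}.$$
These coefficients are positive. Summing the geometric series gives
$$\begin{gathered}\alpha_0<0.75,\quad\alpha_1<0.19,\quad\alpha_2<0.17,\quad\sum_{n\ge0}\alpha_n<1.39,\\ \beta_1<0.15,\quad\sum_{n\ge1}\beta_n<0.71 .\end{gathered}\tag{23}$$

Since $\Delta$ is not monotonic, we write $\Delta=d_1-d_2$ with $d_1=\Delta(\max(y,y_*))$. Both parts are nonnegative and nondecreasing in $E$, so Eq. (22) applies to each. The part $d_2$ vanishes for $y\ge y_*$. The $n$th term in Eq. (22) has argument $y/r^n$ and vanishes unless $y<r^n$.

**Electron flavor.** Here $d_1<0.233$ and $d_2<0.033$. For $y\le1/4$ we have $J^\uparrow>0.358$, so
$$K>0.358-1.39\times0.233-0.71\times0.033>0 .$$
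For $y>1/4$, the part $d_2$ drops out. Only $n\le2$ contributes, because $r^3<1/4$. Using $J^\uparrow-\frac34\Delta=\frac14(1-y)^3(1+3y)$, we get
$$K\ge\tfrac14(1-y)^3(1+3y)-0.233\,\big[0.19\,\theta(r-y)+0.17\,\theta(r^2-y)\big].$$
The first term decreases with $y$. There are three cases:

- For $y<r^2$, it exceeds $0.150$, while less than $0.084$ is subtracted.
- For $r^2\le y<r$, it exceeds $0.052$, while less than $0.045$ is subtracted.
- For $r\le y\le1$, nothing is subtracted.

**Muon flavor.** Here $d_1<0.127$ and $d_2<0.027$. For $y\le y_*$ we have $J^\uparrow>0.15$, so
$$K>0.15-0.71\times0.127-1.39\times0.027>0 .$$
For $y_*<y<r$, only $\beta_1$ contributes, because $r^2<y_*$. Then $K>0.083-0.15\times0.127>0$. For $y\ge r$, we have $K\ge J^\uparrow\ge0$.

Thus $K\ge0$ at all energies and depths, which proves the third result.

As a check, take no energy loss, complete muon decay, and $y\to0$. Then $V_\Delta=E\Delta(0)$, and Eq. (19) gives $K=J^\uparrow(0)\mp\Delta(0)\,r/(1+r)$. Multiplying by the mean muon energy fraction $(1+r)/2$ reproduces the known shares of the pion energy: $0.257$ for the electron flavor and $0.265$ for the muon flavor.

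## 5 Results and discussion

Let $R$ be either the 3D rate (13) or the 1D rate of any one species in any one direction, taken with a threshold weight. We have shown that its pion part equals $\mathcal K[\phi_\pi]$, where $\phi_\pi$ is the muon flux of pion origin. The linear functional $\mathcal K$ has a nonnegative kernel, involves only muons above $E_0$, and contains no hadronic quantity.

Now write the full flux as $\phi=\phi_\pi+\phi_K$, where $\phi_K$ includes muons from all leptonic and semileptonic kaon decays and from any rarer source. Let $\kappa_\mu=\mathcal K[\phi_K]/\mathcal K[\phi]$. By positivity, this is a weighted mean of the kaon fraction of the muon flux. Let $\kappa_\nu$ be the share of $R$ due to the same parents. Then $(1-\kappa_\nu)R=(1-\kappa_\mu)\mathcal K[\phi]$, or
$$R=\Lambda\,\mathcal K[\phi],\qquad\Lambda=\frac{1-\kappa_\mu}{1-\kappa_\nu}.\tag{24}$$

The main result follows. *Take any two models of primaries and hadronic interactions in the same atmosphere. Suppose that their muon fluxes satisfy $|\phi'-\phi|\le\varepsilon\phi$ for both charges and all $E\ge E_0$, along the chosen line in 1D or throughout the atmosphere in 3D. Then*
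$$(1-\varepsilon)\frac{\Lambda'}{\Lambda}\le\frac{R'}R\le(1+\varepsilon)\frac{\Lambda'}{\Lambda}.\tag{25}$$

Both limits are reached by multiplying all meson decay rates by $1\pm\varepsilon$, so the bound is optimal.

Energy bins, realistic cross sections and 1D oscillation probabilities are covered by writing $w=w_1-w_2$ with two threshold weights. This is possible whenever $w/E_\nu$ has bounded variation. For the pion components, it gives $|R'[w]-R[w]|\le\varepsilon\,(R[w_1]+R[w_2])$.

The pion spectrum itself obeys no such bound. Multiplying a power-law pion spectrum by $1+\cos(\omega\ln E_\pi)$ changes it by up to 100%, but changes the muon flux only by $O(1/\omega)$.

Equation (25) extends the conclusion of Fiorentini et al. (2001a) from one hadronic model to all of them, in the ultrarelativistic limit of the 1D cascade. At fixed kaon factor, raising $R$ by 30% requires raising the kernel-weighted muon flux by exactly 30%. No change in the shape of the pion yields or of the primary spectrum can avoid this.

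Sanuki et al. (2007) found that the pion contributions to muons and neutrinos respond approximately equally to changes of the interaction model. The closest earlier result is that of Honda et al. (2019), on which the error estimate of Cheng et al. (2026) rests. They sampled smooth random deformations of one model and constrained the muon flux at one site to within $\varepsilon$. They fitted the resulting standard deviation of the AN flux by
$$\sqrt{\varsigma_0^2+(\varsigma_1\varepsilon)^2}.$$
The residual $\varsigma_0$ grows quickly below 1 GeV, where muons fail to reach the site. It also grows above a few GeV because of kaons.

For the rates considered here, Eq. (25) replaces this fitted standard deviation by a worst-case bound over all models. The slope is exactly one, and pions leave no residual. The bound uses the depth profile of the muon flux, and a single level cannot replace that profile. Pions whose muons stop above the level add neutrinos without changing the data taken there.

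In 1D, a finite set of levels already gives rigorous limits. Along an energy-loss trajectory, the transport equation reads
$$\frac{d}{dl}\frac{b\phi}{P}=\frac{bQ}{P}\ge0 .$$
The spectra at two adjacent levels therefore bound $\phi$ between them from below and above, provided the trajectory stays within the measured energy range. Since the kernel is nonnegative, inserting these bounds brackets $\mathcal K[\phi]$ without any interpolation model.

The factor $\Lambda$ cannot be removed using unpolarized muon data. Equation (5) holds for $K\to\mu\nu$ with $r=0.0458$. For $q_\mu\propto E^{-\gamma}$ at high energy, it reduces to the familiar ratio $q_\nu/q_\mu=(1-r)^\gamma/(1-r^\gamma)$. At $\gamma=2.7$, this is $0.13$ for pions and $0.88$ for kaons, although the muon spectrum is the same.

The limits of the result are as follows. For a localized detector in 3D we have proved the exact relation (10), but not the positivity of its kernel. We have also fitted no data and produced no flux table. The CAPRICE 94 data are near-vertical and accurate to about 15% in the main production region (Fiorentini et al., 2001b). They would therefore not improve on the accelerator-based errors of Sato et al. (2026), which are 7–9% below 1 GeV and 5–7% at 1–10 GeV. By Eq. (25), a muon profile known to 5% would fix the corresponding $R/\Lambda$ to 5%, with no input on pion production or the primary spectrum.
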